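\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\vp}{\varepsilon}
\newcommand{\mb}{\overline m}
\newcommand{\nb}{\overline n}
\newcommand{\coo}{c_{00}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\wlim}{w-lim}

\title[Net equivalence of reflexive spaces]{Net equivalent reflexive Banach spaces need not be uniformly homeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the yardstick vectors of Schlumprecht's space to construct two separable reflexive Banach spaces which have Lipschitz equivalent nets but are not uniformly homeomorphic. This settles the reflexive case of a problem of Johnson, Lindenstrauss and Schechtman. Both spaces can be renormed to have Rolewicz's property $(\beta)$.
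\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Before stating our theorem we review the problem of comparing the large scale structure of a Banach space with its uniform structure, and we explain why its known solution does not reach reflexive spaces.

\subsection{Nets and uniform homeomorphisms}

A \emph{net} in a Banach space is a subset which, for some $a,b>0$, is $a$-separated and meets every ball of radius $b$. Two spaces are \emph{net equivalent} if they have bi-Lipschitz equivalent nets. A map $F$ is \emph{coarse Lipschitz} if $\|F(x)-F(y)\|\le C\|x-y\|+C$ for some $C$ and all $x,y$. A bijection which is coarse Lipschitz in both directions maps every sufficiently separated net onto a net, and is bi-Lipschitz there.

Uniformly continuous maps between Banach spaces are coarse Lipschitz, so uniformly homeomorphic spaces are net equivalent. Most rigidity theorems for uniform homeomorphisms use only this consequence. The basic example is due to M.~Ribe.

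\begin{thm}[\cite{R1}, see also \cite{HM}]\label{T:ribe}
If $Y_1$ and $Y_2$ are net equivalent, there is a constant $C$ such that every finite dimensional subspace of $Y_1$ is $C$-isomorphic to a subspace of $Y_2$.
\end{thm}

W.B.~Johnson, J.~Lindenstrauss and G.~Schechtman asked whether anything is lost by passing to nets.

\begin{prob}[\cite{JLS}]\label{P:JLS}
Are net equivalent Banach spaces uniformly homeomorphic?
\end{prob}

For general spaces the answer was given by N.J.~Kalton.

\begin{thm}[\cite{K2}]\label{T:kalton}
There are two separable Banach spaces which are net equivalent but not uniformly homeomorphic.
\end{thm}

Later work comparing the coarse and the uniform categories can be found in \cite{Br,Ro,Da}.

\subsection{The reflexive case}

The spaces of Theorem \ref{T:kalton} are built from $\ell_1$-sums and are not reflexive. To our knowledge Problem \ref{P:JLS} has remained open for reflexive spaces.

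There is an obstacle to adapting Kalton's construction. It starts from a quotient map $Q:Y\to X$ with a coarse Lipschitz right inverse $\rho$, and it compares $Y$ with $X\oplus\ker Q$. Suppose that $Y$ is separable and reflexive. Then the weak limit of $\rho(nx)/n$ along a free ultrafilter defines a Lipschitz right inverse of $Q$. By \cite{GK}, a quotient map onto a separable space which has a Lipschitz right inverse also has a bounded linear one. So the two spaces are linearly isomorphic.

Our examples satisfy a condition much stronger than reflexivity. Let $1<p\le q<\infty$. A finite dimensional decomposition (FDD) satisfies \emph{$(p,q)$-estimates} if there is a constant $C$ such that
\[
\frac1C\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le\Big\|\sum_i x_i\Big\|\le C\Big(\sum_i\|x_i\|^p\Big)^{1/p}
\]
for every finite block sequence $(x_i)$. We call the two inequalities the \emph{lower $q$-estimate} and the \emph{upper $p$-estimate}. Such an FDD is shrinking and boundedly complete, so the space is reflexive. Moreover the space has an equivalent norm with Rolewicz's property $(\beta)$, the asymptotic counterpart of superreflexivity \cite{Pr,Ku,DKLR}.

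\subsection{The main result}

\begin{thm}\label{T:main}
Let $1<p<q<\infty$. There are separable reflexive Banach spaces $Y_1$ and $Y_2$ such that
\begin{itemize}
\item[(a)] both have unconditional FDDs satisfying $(p,q)$-estimates,
\item[(b)] there is a bijection $\Psi:Y_1\to Y_2$ such that $\Psi$ and $\Psi^{-1}$ are coarse Lipschitz,
\item[(c)] the unit ball of $Y_1$ is not uniformly homeomorphic to any subset of $Y_2$, nor to any subset of $\ell_p(Y_2)$.
\end{itemize}
\end{thm}

The proof is completed at the end of Section \ref{S:6}. By the renorming result just quoted we obtain the following.

\begin{cor}
There are two separable Banach spaces with property $(\beta)$ which are net equivalent but not uniformly homeomorphic.
\end{cor}

The range of exponents in Theorem \ref{T:main} is optimal: in Section \ref{S:7} we show that the statement fails for $p=q$. We do not settle Problem \ref{P:JLS} for superreflexive spaces.

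\subsection{Comments on the proof}

Our starting point is a device from the paper of V.~Ferenczi and Th.~Schlumprecht \cite{FS}. In Schlumprecht's space $S$, normalized averages of rapidly increasing lengths can be interleaved so that their sum has bounded norm. These \emph{yardstick vectors} were discovered by D.~Kutzarova and P.-K.~Lin \cite{KL}. In \cite{FS} it is proved that one infinite sequence of lengths works for all finite sums at once. The yardsticks are then transported, through a spreading model, into a space of Gowers--Maurey type, where a single vector is thereby normed at many scales simultaneously.

We transport yardsticks in the same way into a space $X$, and then let the coefficients of the different scales vary. A lower $q$-estimate prevents successive blocks from spanning $\ell_\infty^n$ uniformly in $n$. The yardsticks nevertheless give a copy of the whole unit ball of $\coo$, with the supremum norm, located at infinity in $X$. To this copy we apply the interlacing argument of Y.~Raynaud \cite{Ra} and Kalton \cite{K1}. The result is an ultrafilter on $B_X$ which is not Cauchy, but along which every uniformly continuous map into a Hilbert space converges. Convergence along this ultrafilter survives renormings and $\ell_s$-sums of the target space, with no control on the isomorphism constants.

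The second step is to obtain $X$ as a quotient of a space $Z$ with $(p,q)$-estimates, such that maps into $Z$ also converge along the ultrafilter. We define $Z$ by a factorization of Calder\'on--Lozanovskii type. The idea that an optimal factorization gives a uniformly continuous map into Hilbert space comes from E.~Odell and Schlumprecht \cite{OS}.

The last step uses known techniques. As in \cite{KO,K2}, suitable renormings of $Z$ approach the direct sum of $X$ and the kernel of the quotient map. We then use the gluing method of Ribe \cite{R2} and of I.~Aharoni and Lindenstrauss \cite{AL}, in the spirit of \cite{K3}. It sends $X$ to a different summand at each radius, and so avoids the obstacle described above. We include proofs of all three steps.

\subsection{Notation}

All spaces are real, and $B_X$ is the closed unit ball of $X$. We write $\coo(\Gamma)$ for the finitely supported functions on a set $\Gamma$, $(e_\gamma)$ for the unit vectors, and $\coo=\coo(\N)$. For $I\subset\Gamma$, the restriction of $x$ to $I$ is $Ix$. Products, powers and inequalities of vectors are understood coordinatewise. We call $x\in\coo$ \emph{admissible} if $x=0$ or $\#\supp x\le\min\supp x$.

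From now on we fix $1<p<s<q<\infty$, and we define $r$ and $r'$ by
\begin{equation}\label{E:exponents}
\frac1r=\frac1p-\frac1s,\qquad \frac1r+\frac1{r'}=1 .
\end{equation}
Then $1<r<\infty$ and $1<r'<s$.

\section{The space $S$ and its convexification}\label{S:2}

Let $f(t)=\log_2(t+1)$. Schlumprecht's space $S$ is obtained by completing $\coo$ in the norm determined by
\begin{equation}\label{E:S}
\|x\|_S=\max\Big(\|x\|_\infty,\ \max_{l\ge2,\ I_1<\dots<I_l}\frac1{f(l)}\sum_{i=1}^l\|I_ix\|_S\Big),
\end{equation}
where the $I_i$ are intervals. We use two facts from \cite{Sch}. The unit vector basis of $S$ is $1$-unconditional and isometrically equivalent to its subsequences, and $\|e_1+\dots+e_n\|_S=n/f(n)$.

\subsection{Block estimates}

Let $U$ be the $s$-convexification of $S$, with norm $\|x\|_U=\||x|^s\|_S^{1/s}$.

\begin{lem}\label{L:U}
The basis of $U$ satisfies the upper $s$-estimate with constant $1$, and the lower $q$-estimate. If $\#\supp x\le k$, then $\|x\|_s^s\le f(k)\|x\|_U^s$.
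\end{lem}

\begin{proof}
The upper estimate is the triangle inequality in $S$. Let $(x_i)$ be a finite block sequence with $\|\sum x_i\|_U=1$. By \eqref{E:S}, any $n$ of the numbers $\|x_i\|_U^s$ have sum at most $f(n)$, so the $n$-th largest is at most $f(n)/n$. Hence
\[
\sum_i\|x_i\|_U^q\le\sum_{n=1}^\infty\Big(\frac{f(n)}{n}\Big)^{q/s}<\infty .
\]
The last claim follows by applying \eqref{E:S} to $|x|^s$ and singletons.
\end{proof}

\subsection{Yardstick vectors}

We need to insert new coordinates between old ones infinitely often, so we index coordinates by $\Q$. The norms of $S$ and $U$ are defined on $\coo(\Q)$ by moving the support into $\N$ in an order preserving way. The next result is a form of the yardstick estimate of \cite{KL} and \cite{FS}. We give a short proof.

\begin{lem}\label{L:yard}
There are nonnegative, disjointly supported vectors $y_1,y_2,\dots$ in $\coo(\Q)$ such that $\|y_j\|_S=1$ and $\|y_1+\dots+y_j\|_S\le2$ for all $j$.
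\end{lem}

\begin{proof}
In this proof $\|\cdot\|=\|\cdot\|_S$. For $m$ a power of $2$ put
\[
y(m)=\frac{f(m)}m\sum_{i=1}^m e_{(2i-1)/2m}.
\]
These vectors are normalized and have disjoint supports. We first show that there are numbers $\eta_m\to0$ such that, for every interval $I\subset[0,1]$ of length $|I|$,
\begin{equation}\label{E:length}
|I|-\frac1m\le\|Iy(m)\|\le|I|+\eta_m .
\end{equation}
If $I$ contains $n$ points of the support, then $\big|n-m|I|\big|\le1$, and for $n\ge1$ we have $\|Iy(m)\|=\frac nm\frac{f(m)}{f(n)}$. This gives the first inequality. Given $\theta\in(0,1)$ and $m\ge1/\theta$, we enlarge $n$ to $\lceil\theta m\rceil$ if it is smaller, and obtain
\[
\|Iy(m)\|\le\Big(\max(|I|,\theta)+\frac1m\Big)\frac{f(m)}{f(\theta m)}.
\]
Since $f(m)/f(\theta m)\to1$, the second inequality follows. Note that it implies $\|y(m)\|_\infty\le\eta_m$.

Put $\delta_m=\inf_{n\in\N}\big(n/m+1/f(n)\big)$, so that $\delta_m\to0$. We claim that if $x\in\coo(\Q\cap[0,1])$ and $x\ge y(m)$, then
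\begin{equation}\label{E:claim}
\limsup_{m'\to\infty}\|x+y(m')\|\le\|x\|+\delta_m .
\end{equation}

Fix an integer $L\ge2$ and write $v=x+y(m')$. We expand $\|v\|$ by means of \eqref{E:S}, starting from the interval $[0,1]$ with weight $1$. Suppose that an interval $I$ with weight $\theta$ has been reached in fewer than $L$ steps, and that $\|Iv\|$ is attained in \eqref{E:S} by $I_1<\dots<I_l$ with $2\le l\le L$. We may assume that these are subintervals of $I$ which meet $\supp v$. We then replace $I$ by $I_1,\dots,I_l$, each with weight $\theta/f(l)$. Otherwise we stop at $I$.

We end with at most $L^L$ disjoint intervals $I_\alpha$ and weights $\theta_\alpha\le1$, such that
\begin{equation}\label{E:tree}
\|v\|=\sum_\alpha\theta_\alpha\|I_\alpha v\|,\qquad
\sum_\alpha\theta_\alpha\|I_\alpha u\|\le\|u\|\quad\text{for all }u\in\coo(\Q).
\end{equation}
For each $\alpha$ one of the following holds.
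\begin{itemize}
\item[(i)] $\|I_\alpha v\|=\|I_\alpha v\|_\infty$. Then $\|I_\alpha v\|\le\|I_\alpha x\|+\eta_{m'}$.
\item[(ii)] $\|I_\alpha v\|$ is attained with $l>L$. Then $\|I_\alpha v\|\le\|I_\alpha x\|_1/f(L)+\|I_\alpha y(m')\|$.
\item[(iii)] $I_\alpha$ was reached in $L$ steps. Then $\theta_\alpha\le f(2)^{-L}$, and $\|I_\alpha v\|\le\|I_\alpha x\|_1+\|I_\alpha y(m')\|$.
\end{itemize}
Let $c_\alpha=\min(|I_\alpha|,1/m)$. Using \eqref{E:length} for $m'$ and then for $m$, we get
\[
\|I_\alpha y(m')\|\le|I_\alpha|+\eta_{m'}\le\|I_\alpha x\|+c_\alpha+\eta_{m'} .
\]
We sum over $\alpha$ and apply \eqref{E:tree} with $u=x$. This yields
\[
\|v\|\le\|x\|+\sum_\alpha\theta_\alpha c_\alpha+\Big(\frac1{f(L)}+\frac1{f(2)^L}\Big)\|x\|_1+L^L\eta_{m'} .
\]
Next apply \eqref{E:tree} to a sum of $n$ unit vectors taken from $n$ different intervals $I_\alpha$. It shows that the $n$-th largest weight is at most $1/f(n)$. Since $c_\alpha\le1/m$ and $\sum c_\alpha\le1$, it follows that $\sum\theta_\alpha c_\alpha\le\delta_m$. Letting $m'\to\infty$ and then $L\to\infty$ proves \eqref{E:claim}.

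By \eqref{E:claim} we can choose $m_1<m_2<\cdots$ recursively such that $\delta_{m_j}\le2^{-j-1}$ and such that the vectors $y_j=y(m_j)$ satisfy
\[
\|y_1+\dots+y_{j+1}\|\le\|y_1+\dots+y_j\|+2^{-j}. \qedhere
\]
\end{proof}

Put $u_j=(y_j/2)^{1/s}$. By Lemma \ref{L:yard} and unconditionality,
\begin{equation}\label{E:c0}
\frac12\|a\|_\infty\le\Big\|\sum_ja_ju_j\Big\|_U\le\|a\|_\infty\quad\text{for all }a\in\coo .
\end{equation}

\section{Construction of the spaces $Z$ and $X$}\label{S:3}

Let $\Gamma=\{(k,t)\in\N^2:k\le t\}$. We call $k$ the \emph{row} and $t$ the \emph{column} of $(k,t)$. Each column is finite. For $w\in\coo(\Gamma)$ let $c(w)\in\coo$ be given by $c(w)_t=\big(\sum_k|w_{k,t}|^{r'}\big)^{1/r'}$, and put
\begin{equation}\label{E:V}
\|w\|_V=\max\Big(\|c(w)\|_U,\ \Big(\sum_{(k,t)\in\Gamma}\frac{|w_{k,t}|^s}{f(k)}\Big)^{1/s}\Big).
\end{equation}
This is a lattice norm. For $\lambda\in\coo$ let $\lambda w$ be the array $(\lambda_kw_{k,t})$. For $z\in\coo(\Gamma)$ we define
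\begin{equation}\label{E:Z}
\|z\|_Z=\inf\big\{\|\lambda\|_r\|w\|_V:\ \lambda\ge0,\ w\ge0,\ |z|\le\lambda w\big\}.
\end{equation}
We may restrict $w$ to $\supp z$, and $\lambda$ to the rows which meet $\supp z$. So the infimum is attained, by compactness. If $\|z\|_Z=1$, a \emph{factorization} of $z$ is a pair $(\lambda,w)$ of nonnegative vectors with $|z|\le\lambda w$, $\|\lambda\|_r=\|w\|_V=1$ and $\supp w=\supp z$.

\begin{lem}
Formula \eqref{E:Z} defines a lattice norm on $\coo(\Gamma)$.
\end{lem}

\begin{proof}
The expression is homogeneous, monotone in $|z|$, and at least $\|z\|_\infty$. It remains to prove that $\|az+bz'\|_Z\le1$ when $\|z\|_Z=\|z'\|_Z=1$, $a,b\ge0$ and $a+b=1$. Take factorizations $(\lambda,w)$ of $z$ and $(\mu,v)$ of $z'$, and put
\[
\nu=(a\lambda^r+b\mu^r)^{1/r},\qquad u=(aw^{r'}+bv^{r'})^{1/r'}.
\]
Then $\|\nu\|_r=1$, and $|az+bz'|\le\nu u$ by H\"older's inequality. Since $r'<s$, we have $u^s\le aw^s+bv^s$. Also $c(u)^{r'}=a\,c(w)^{r'}+b\,c(v)^{r'}$, and hence $c(u)^s\le a\,c(w)^s+b\,c(v)^s$. By the triangle inequality in $S$ it follows that $\|u\|_V\le1$.
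\end{proof}

Let $Z$ be the completion of $\coo(\Gamma)$ in this norm. The spaces $Z_t=\operatorname{span}\{e_{k,t}:k\le t\}$ form a $1$-unconditional FDD of $Z$, and block sequences in $Z$ will refer to this FDD. We define the summation map by
\[
\sigma(z)=\sum_t\Big(\sum_{k\le t}z_{k,t}\Big)e_t .
\]
If $|z|\le\lambda w$, then $|\sigma(z)|\le\|\lambda\|_r\,c(w)$. So $\sigma$ extends to an operator $Z\to U$ of norm at most $1$.

\begin{defin}
We let $K=\ker\sigma$, and we let $X$ be the space $\sigma(Z)$ with the quotient norm $\|x\|_X=\inf\{\|z\|_Z:\sigma(z)=x\}$.
\end{defin}

Thus $X$ is isometric to $Z/K$, and $\|x\|_U\le\|x\|_X$. The map $\sigma$ commutes with restrictions to sets of columns and with changes of sign of columns. Therefore $(e_t)$ is a $1$-unconditional basis of $X$, and $(K\cap Z_t)_{t\ge2}$ is a $1$-unconditional FDD of $K$.

\section{Some properties of the spaces $Z$ and $X$}\label{S:4}

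\begin{lem}\label{L:est}
The decompositions of $Z$, $K$ and $X$ satisfy $(p,q)$-estimates.
\end{lem}

\begin{proof}
By Lemma \ref{L:U}, both norms in \eqref{E:V} satisfy the upper $s$-estimate with constant $1$ and the lower $q$-estimate, with respect to the columns. Hence so does $\|\cdot\|_V$.

Let $(z_i)$ be a finite block sequence with $\|\sum z_i\|_Z=1$, and let $(\lambda,w)$ be a factorization of the sum. If $w_i$ is the restriction of $w$ to $\supp z_i$, then $\|z_i\|_Z\le\|w_i\|_V$. This gives the lower $q$-estimate in $Z$.

Now let $(z_i)$ be a normalized finite block sequence with factorizations $(\lambda^{(i)},w^{(i)})$, and let $a_i\ge0$ with $\sum a_i^p=1$. Put
\[
\lambda=\Big(\sum_ia_i^p(\lambda^{(i)})^r\Big)^{1/r},\qquad w=\sum_ia_i^{p/s}w^{(i)} .
\]
Then $\|\lambda\|_r=1$, $\|w\|_V\le1$ and $\lambda\ge a_i^{p/r}\lambda^{(i)}$. Since $p/r+p/s=1$, we get $|\sum a_iz_i|\le\lambda w$. This is the upper $p$-estimate in $Z$.

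Both estimates pass to $K$. Let $(x_i)$ be a finite block sequence in $X$. Restricting a preimage of $\sum x_i$ to the columns in $\supp x_i$ gives a preimage of $x_i$, which proves the lower estimate in $X$. Restricting almost optimal preimages of the $x_i$ to these columns, and adding them, proves the upper estimate.
\end{proof}

The next lemma shows that the basis of $X$ has the basis of $U$ as its spreading model.

\begin{lem}\label{L:rows}
The closed span of each row of $Z$ is isomorphic to $\ell_s$. If $x\in\coo$ is admissible, then $\|x\|_X=\|x\|_U$.
\end{lem}

\begin{proof}
Let $x\in\coo$ be supported in $[k,\infty)$, and let $z$ be its copy in row $k$. Taking $\lambda=e_k$ shows that $\|z\|_Z\le\|z\|_V$. Conversely $|z|\le\lambda w$ implies $|z|\le\|\lambda\|_rw$. Thus
\[
\|z\|_Z=\|z\|_V=\max\big(\|x\|_U,\ f(k)^{-1/s}\|x\|_s\big).
\]
Since $\|x\|_U\le\|x\|_s$, the first claim follows. If $x\ne0$ is admissible, we take $k=\min\supp x$. By Lemma \ref{L:U} the maximum then equals $\|x\|_U$. As $\sigma(z)=x$, we obtain $\|x\|_X\le\|x\|_U$.
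\end{proof}

Let $P_k$ be the projection of $Z$ onto the first $k$ rows. For $g\in\ell_2$ we write $g_{>k}$ for the restriction of $g$ to $(k,\infty)$. Although $Z$ contains yardsticks, the distribution of a vector among the rows can be read off in a uniformly continuous way.

\begin{lem}\label{L:G}
There is a map $G:Z\to\ell_2$, uniformly continuous on bounded sets, such that
\begin{equation}\label{E:tail}
\|z-P_kz\|_Z\le\|G(z)_{>k}\|_2^{2/r}\quad\text{for all }z\in Z\text{ and }k\in\N .
\end{equation}
\end{lem}

\begin{proof}
For every finitely supported unit vector $z$ we choose a factorization $(\lambda,w)$ and put $G(z)=\lambda^{r/2}$. This is a nonnegative unit vector of $\ell_2$. We have $|z-P_kz|\le\lambda_{>k}w$, which gives \eqref{E:tail}.

Let $z'$ be another such vector, with chosen factorization $(\mu,v)$, and suppose that $\delta=\|z-z'\|_Z<1$. We have $|z|\le\min(|z|,|z'|)+|z-z'|$ and
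\[
\min(|z|,|z'|)\le\sqrt{\lambda\mu}\,\sqrt{wv}\le\sqrt{\lambda\mu}\ \frac{w+v}2 .
\]
Therefore
\[
1-\delta\le\big\|\min(|z|,|z'|)\big\|_Z\le\big\|\sqrt{\lambda\mu}\big\|_r=\langle G(z),G(z')\rangle^{1/r},
\]
and $\|G(z)-G(z')\|_2^2\le2-2(1-\delta)^r\le2r\delta$. So $G$ extends to a uniformly continuous map on the unit sphere of $Z$, which still satisfies \eqref{E:tail}. Finally we put $G(\theta z)=\theta^{r/2}G(z)$ for $\theta\ge0$ and $\|z\|_Z=1$.
\end{proof}

\section{Yardstick vectors in $X$}\label{S:5}

We now use the yardsticks to produce an ultrafilter on $B_X$ along which all uniformly continuous maps into $Z$ converge.

Fix a free ultrafilter $\cU$ on $\N$. Let $D=\{d_1<\dots<d_n\}$ be a finite linearly ordered set. Let $h$ be a function of increasing maps $\pi:D\to\N$, defined at least when $\pi(d_1)$ is large, with values in a compact Hausdorff space. We put
\[
\lim_\pi h(\pi)=\lim_{\pi(d_1)\to\cU}\cdots\lim_{\pi(d_n)\to\cU}h(\pi).
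\]
This is a limit along an ultrafilter. If $h$ depends only on the restriction of $\pi$ to $A\subset D$, then the limits over $D$ and over $A$ agree. We use the same notation for increasing tuples $\nb=(n_1<\dots<n_l)$ in $\N$. For bounded functions with values in a Hilbert space, $\wlim$ denotes this limit in the weak topology.

\begin{lem}\label{L:indep}
Let $A$ and $B$ be disjoint subsets of $D$. Let $g$ and $h$ be bounded functions with values in a Hilbert space, depending only on $\pi|_A$ and $\pi|_B$ respectively. Then
\[
\lim_\pi\langle g(\pi),h(\pi)\rangle=\big\langle\wlim_\pi g(\pi),\ \wlim_\pi h(\pi)\big\rangle .
\]
In particular $\lim_\pi\|g(\pi)-h(\pi)\|$ does not depend on how $A$ and $B$ are interleaved.
\end{lem}

\begin{proof}
At most one of the two functions depends on $\pi(d_n)$. So the innermost limit passes inside the scalar product as a weak limit, and we continue by induction on $n$. For the last statement expand $\|g-h\|^2$.
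\end{proof}

\begin{prop}\label{P:W}
There is an ultrafilter $\cW$ on $B_X$ such that
\begin{itemize}
\item[(a)] every member of $\cW$ contains two points at distance at least $1/2$,
\item[(b)] every uniformly continuous map from $B_X$ into a Hilbert space converges in norm along $\cW$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B=\{a\in\coo:\|a\|_\infty\le1\}$. For $a\in B$ let $D(a)\subset\Q$ be the support of $\sum a_ju_j$. If $D\subset\Q$ is a finite set containing $D(a)$ and $\pi:D\to\N$ is increasing, we put
\[
x(a,\pi)=\sum_ja_j\sum_{d\in D(a)}u_j(d)\,e_{\pi(d)}\in X .
\]
When $\min\pi(D)\ge\#D$, all vectors supported in $\pi(D)$ are admissible. For such $\pi$, and for $D(a)\cup D(b)\subset D$, Lemma \ref{L:rows} and \eqref{E:c0} give
\begin{equation}\label{E:copy}
\tfrac12\|a-b\|_\infty\le\|x(a,\pi)-x(b,\pi)\|_X\le\|a-b\|_\infty .
\end{equation}
In particular $x(a,\pi)\in B_X$.

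Let $\varphi(\theta)=\min(\theta,2-\theta)$ for $\theta\in[0,2]$. For $k\in\N$ and $\nb=(n_1<\dots<n_{2k})$ define $a(\nb)\in B$ by
\[
a(\nb)_j=\varphi\Big(\frac{\#\{i:n_i<j\}}k\Big).
\]
This vector is supported in $(n_1,n_{2k}]$, and $\|a(\nb)\|_\infty=1$. Let $\cW_k$ and $\cW$ be the ultrafilters on $B_X$ for which
\[
\lim_{\cW_k}\Phi=\lim_{\nb}\lim_\pi\Phi\big(x(a(\nb),\pi)\big),\qquad
\lim_{\cW}\Phi=\lim_{k\to\cU}\ \lim_{\cW_{k!}}\Phi
\]
for all bounded $\Phi:B_X\to\R$. In the first formula $\nb$ has length $2k$ and $\pi$ is defined on $D(a(\nb))$.

For every $n$, the set of finitely supported $x\in B_X$ with $\|x\|_X\ge1/2$ and $\min\supp x>n$ belongs to all the $\cW_k$, and hence to $\cW$. So every member of $\cW$ contains two disjointly supported vectors of norm at least $1/2$. This proves (a).

To prove (b), let $H$ be a Hilbert space and let $F:B_X\to H$ be uniformly continuous, with modulus of continuity $\omega$. Then $F$ is bounded. Let $h_k$ be the weak limit of $F$ along $\cW_k$.

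\smallskip
\noindent\emph{Step 1. We show that}
\begin{equation}\label{E:step1}
\lim_{\cW_k}\|F-h_k\|\le\omega(1/k).
\end{equation}
Consider the kernel on $B$ given by
\[
\kappa(a,b)=\lim_\pi\big\langle F(x(a,\pi)),F(x(b,\pi))\big\rangle .
\]
It is positive semidefinite, since any finitely many of its values can be computed over a common set $D$. So $\kappa(a,b)=\langle g(a),g(b)\rangle$ for a bounded map $g$ from $B$ into some Hilbert space. By \eqref{E:copy} we have $\|g(a)-g(b)\|\le\omega(\|a-b\|_\infty)$.

If $m_1<n_1<m_2<\dots<m_{2k}<n_{2k}$, the counting functions of $\mb$ and $\nb$ differ by at most $1$, and so $\|a(\mb)-a(\nb)\|_\infty\le1/k$. By the last statement of Lemma \ref{L:indep} we may replace this interlaced order of limits by the order in which $\mb$ precedes $\nb$. Thus
\begin{equation}\label{E:sep}
\lim_{\mb}\lim_{\nb}\|g(a(\mb))-g(a(\nb))\|^2\le\omega(1/k)^2 .
\end{equation}

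Put $h(\nb)=\wlim_\pi F(x(a(\nb),\pi))$, so that $h_k=\wlim_{\nb}h(\nb)$. If $m_{2k}<n_1$, then $a(\mb)$ and $a(\nb)$ have disjoint supports. Hence $D(a(\mb))$ and $D(a(\nb))$ are disjoint, and a second application of Lemma \ref{L:indep} gives $\kappa(a(\mb),a(\nb))=\langle h(\mb),h(\nb)\rangle$. The left side of \eqref{E:sep} is therefore equal to
\[
2\lim_{\cW_k}\|F\|^2-2\|h_k\|^2=2\lim_{\cW_k}\|F-h_k\|^2 ,
\]
and \eqref{E:step1} follows.

\smallskip
\noindent\emph{Step 2. We pass from $\cW_k$ to $\cW$.} Let $l\in\N$. For $\nb$ of length $2kl$ let $\nb'=(n_l,n_{2l},\dots,n_{2kl})$. If $c$ entries of $\nb$ are smaller than $j$, then $\lfloor c/l\rfloor$ entries of $\nb'$ are smaller than $j$. Hence $\|a(\nb)-a(\nb')\|_\infty\le1/k$. By \eqref{E:copy} and \eqref{E:step1},
\[
\lim_{\cW_{kl}}\|F-h_k\|\le\lim_{\cW_k}\|F-h_k\|+\omega(1/k)\le2\omega(1/k).
\]
Since $k$ divides all large factorials, $\lim_{\cW}\|F-h_k\|\le2\omega(1/k)$ for every $k$. Thus $F$ is Cauchy along $\cW$, which proves (b).
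\end{proof}

\begin{defin}
We denote by $\cC$ the class of Banach spaces $Y$ such that every uniformly continuous map $B_X\to Y$ converges in norm along $\cW$.
\end{defin}

The class $\cC$ contains the Hilbert spaces, and it is stable under isomorphisms and finite direct sums. If $Y\in\cC$ and $F:B_X\to Y$ is uniformly continuous, then Proposition \ref{P:W}(a) implies
\begin{equation}\label{E:collapse}
\inf\big\{\|F(x)-F(x')\|:\ x,x'\in B_X,\ \|x-x'\|_X\ge\tfrac12\big\}=0 .
\end{equation}
So $B_X$ is not uniformly homeomorphic to a subset of $Y$.

\begin{lem}\label{L:stab}
Let $(P_k)$ be bounded projections on a Banach space $Y$ whose ranges belong to $\cC$. Suppose there are $\theta>0$ and a map $G:Y\to\ell_2$, uniformly continuous on bounded sets, such that $\|y-P_ky\|\le\|G(y)_{>k}\|_2^\theta$ for all $y$ and $k$. Then $Y\in\cC$.
\end{lem}

\begin{proof}
Let $F:B_X\to Y$ be uniformly continuous. As $F$ is bounded, $G\circ F$ is uniformly continuous, so it converges along $\cW$ to some $g\in\ell_2$. Also $P_kF$ converges along $\cW$ to some $v_k\in Y$. Then $\lim_{\cW}\|F-v_k\|\le\|g_{>k}\|_2^\theta$, which tends to $0$ as $k\to\infty$. So $F$ is Cauchy along $\cW$.
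\end{proof}

\begin{cor}\label{C:class}
For $1\le\alpha<\infty$, the class $\cC$ is stable under countable $\ell_\alpha$-sums. Moreover $Z\in\cC$.
\end{cor}

\begin{proof}
For an $\ell_\alpha$-sum we apply Lemma \ref{L:stab} to the partial sum projections, with $G(y)=(\|y_n\|^{\alpha/2})_n$ and $\theta=2/\alpha$. Here we use that the Mazur map from $\ell_\alpha$ to $\ell_2$ is uniformly continuous on bounded sets \cite[Section 9.1]{BL}.

In particular $\ell_s\in\cC$. By Lemma \ref{L:rows} the spaces $P_k(Z)$ belong to $\cC$, and Lemmas \ref{L:G} and \ref{L:stab} show that $Z\in\cC$.
\end{proof}

\section{Construction of two net equivalent spaces}\label{S:6}

\begin{defin}
Two Banach spaces $W$ and $E$ are \emph{$\vp$-close} if there is a norm preserving bijection $\phi:W\to E$ such that
\[
\big|\,\|\phi(w)-\phi(w')\|-\|w-w'\|\,\big|\le\vp(\|w\|+\|w'\|)\quad\text{for all }w,w'\in W .
\]
\end{defin}

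We do not ask that $\phi$ be continuous. Applying $\phi$ in each coordinate shows that $\ell_s(W)$ and $\ell_s(E)$ are then also $\vp$-close.

For $\vp>0$ let $Z^\vp$ be the space $Z$ with the equivalent norm
\[
\|z\|_{Z^\vp}=\max\big(\|\sigma(z)\|_X,\ \vp\|z\|_Z\big).
\]

\begin{lem}\label{L:close}
The spaces $X\oplus_\infty K$ and $Z^\vp$ are $4\vp$-close.
\end{lem}

\begin{proof}
Choose a positively homogeneous right inverse $\rho:X\to Z$ of $\sigma$ with $\|\rho(x)\|_Z\le2\|x\|_X$. Then $\psi(x,u)=\rho(x)+u/\vp$ is a positively homogeneous bijection from $X\oplus_\infty K$ onto $Z^\vp$. For $w=(x,u)$ and $w'=(x',u')$,
\[
\|\psi(w)-\psi(w')\|_{Z^\vp}=\max\big(\|x-x'\|_X,\ \|u-u'+\vp(\rho(x)-\rho(x'))\|_Z\big).
\]
This differs from $\|w-w'\|$ by at most $2\vp(\|w\|+\|w'\|)$. Put $\phi(0)=0$ and $\phi(w)=\|w\|\psi(w)/\|\psi(w)\|_{Z^\vp}$ for $w\neq0$. Then $\phi$ is a norm preserving bijection. The case $w'=0$ shows that $\|\phi(w)-\psi(w)\|_{Z^\vp}\le2\vp\|w\|$, and the lemma follows.
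\end{proof}

The next proposition is the large scale version of the gluing argument of \cite{R2,AL,K3}.

\begin{prop}\label{P:glue}
Let $W,E_1,E_2,\dots$ be Banach spaces such that $W$ and $E_n$ are $2^{-n}$-close, and let $Y=\big(\bigoplus_n\ell_s(E_n)\big)_{\ell_s}$. Then there is a bijection $\Psi:\ell_s(W)\oplus_sY\to Y$ such that $\Psi$ and $\Psi^{-1}$ are coarse Lipschitz.
\end{prop}

\begin{proof}
All direct sums in this proof are $\ell_s$-sums. Put $M=\ell_s(W)$, and let $\phi_n:M\to\ell_s(E_n)$ witness that these spaces are $2^{-n}$-close.

We first construct a path of isomorphisms from $M^3$ onto $M^2$. Let $J:M^2\to M$ be the isometry
\[
J(a,b)=(a_1,a_2,b_1,b_2,a_3,a_4,b_3,b_4,\dots),
\]
and define isometries of $M^3$ onto $M^2$ by
\[
T_0(a,b,c)=(J(a,b),c),\qquad T_1(a,b,c)=(b,J(a,c)).
\]
We view $M^2$ as an $\ell_s$-sum of copies of $W^2$. Then $T_1T_0^{-1}$ permutes these copies. Every permutation is a product of two involutions, so $T_1T_0^{-1}=RR'$, where each of $R$ and $R'$ consists of disjoint exchanges of two copies of $W^2$.

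Such an exchange acts on $W^4$ by a fixed matrix in $SO(4)$, which we join to the identity by a smooth path in $SO(4)$. Every matrix in $SO(4)$ acts on $W^4$ with norm at most $2$, because its rows and columns have $\ell_1$-norm at most $2$. Running this path in all the exchanges simultaneously, we get paths $R_\theta$ and $R'_\theta$ from the identity to $R$ and $R'$. Thus $T_\theta=R_\theta R'_\theta T_0$, $0\le\theta\le1$, joins $T_0$ to $T_1$. Both $T_\theta$ and $T_\theta^{-1}$ have norm at most $4$ and are Lipschitz functions of $\theta$.

Put $\widehat T_\theta(w)=\|w\|T_\theta w/\|T_\theta w\|$ and $\widehat T_\theta(0)=0$. This is a norm preserving bijection, whose inverse is obtained from $T_\theta^{-1}$ by the same formula. Using $\big\|\frac a{\|a\|}-\frac b{\|b\|}\big\|\le\frac{2\|a-b\|}{\|a\|}$, we find a constant $C_1$ such that
\begin{align*}
\|\widehat T_\theta(w)-\widehat T_{\theta'}(w')\|&\le8\|T_\theta w-T_{\theta'}w'\|+\|w-w'\|\\
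&\le C_1\big(\|w-w'\|+|\theta-\theta'|\,\|w\|\big).
\end{align*}
The same holds for the inverses.

For $\tau=n+\theta$ with $n\in\N$ and $\theta\in[0,1]$, we define $\Psi_\tau:M\oplus Y\to Y$ as follows. Given $(a,(y_m)_m)$, we keep $y_m$ for $m\notin\{n,n+1\}$, and we replace $(y_n,y_{n+1})$ by
\[
(\phi_n\times\phi_{n+1})\,\widehat T_\theta\big(a,\phi_n^{-1}(y_n),\phi_{n+1}^{-1}(y_{n+1})\big).
\]
At an integer $\tau=n\ge2$ the two definitions agree: both replace $y_n$ by $\phi_nJ(a,\phi_n^{-1}(y_n))$ and keep all other coordinates. Each $\Psi_\tau$ is a norm preserving bijection. There is a constant $C_2$, independent of $n$, such that for $\tau,\tau'\in[n,n+1]$
\begin{equation}\label{E:path}
\|\Psi_\tau(v)-\Psi_{\tau'}(v')\|\le C_2\big(\|v-v'\|+|\tau-\tau'|\,\|v\|+2^{-n}(\|v\|+\|v'\|)\big),
\end{equation}
and the same estimate holds for the inverses.

Finally let $\tau(v)=\log_2\max(2,\|v\|)$ and $\Psi(v)=\Psi_{\tau(v)}(v)$. Then $\Psi$ is a norm preserving bijection, with inverse $y\mapsto\Psi_{\tau(y)}^{-1}(y)$. Let $A_n=\{v:n\le\tau(v)\le n+1\}$. For $v,v'\in A_n$ both norms are at most $2^{n+1}$, and $|\tau(v)-\tau(v')|\le2^{1-n}\|v-v'\|$. So \eqref{E:path} gives
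\begin{equation}\label{E:shell}
\|\Psi(v)-\Psi(v')\|\le C_2\big(5\|v-v'\|+4\big).
\end{equation}

Now let $v,v'$ be arbitrary, with $\|v\|\le\|v'\|$. If $\|v'\|\ge2\|v\|$, then
\[
\|\Psi(v)-\Psi(v')\|\le\|v\|+\|v'\|\le3\|v-v'\| .
\]
Otherwise $v$ and $v'$ lie in the same set $A_n$ or in two consecutive ones. In the latter case the segment $[v,v']$ contains a point of both sets, and we apply \eqref{E:shell} twice. So $\Psi$ is coarse Lipschitz, and the same argument applies to $\Psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $W=X\oplus_\infty K$ and $E_n=Z^{\vp_n}$, where $\vp_n=2^{-n-2}$. We put
\[
Y_2=\Big(\bigoplus_n\ell_s(E_n)\Big)_{\ell_s},\qquad Y_1=\ell_s(W)\oplus_sY_2 .
\]
Part (b) follows from Lemma \ref{L:close} and Proposition \ref{P:glue}.

Each $E_n$ is isomorphic to $Z$. So Corollary \ref{C:class} shows that $Y_2$ and $\ell_p(Y_2)$ belong to $\cC$. Since $Y_1$ contains $X$ isometrically, part (c) follows from \eqref{E:collapse}.

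It remains to check (a). The columns define $1$-unconditional FDDs of $W$ and of every $E_n$. The norm of each of these spaces is the maximum of two seminorms to which Lemma \ref{L:est} applies. So these FDDs satisfy $(p,q)$-estimates with a common constant. Thus $Y_1$ and $Y_2$ are both of the form $\big(\bigoplus_iF^i\big)_{\ell_s}$, where the $F^i$ have $1$-unconditional FDDs $(F^i_t)_t$ with uniform $(p,q)$-estimates. The spaces $\bigoplus_{i+t=n}F^i_t$, $n\ge2$, form an unconditional FDD of the sum. A block sequence of this FDD restricts to a block sequence in each $F^i$, possibly with zero terms. Since $p<s<q$, Minkowski's inequality gives the $(p,q)$-estimates for the sum.
\end{proof}

\section{Consequences and open problems}\label{S:7}

\subsection{Optimality of the exponents}

\begin{prop}
There are no spaces satisfying (a), (b) and (c) of Theorem \ref{T:main} with $p=q$.
\end{prop}

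\begin{proof}
By (a), $Y_1$ would be isomorphic to the $\ell_p$-sum of the spaces of its FDD. By (b) and Theorem \ref{T:ribe}, these spaces would embed into $Y_2$ with a uniform constant. So $Y_1$ would embed linearly into $\ell_p(Y_2)$, contradicting (c).
\end{proof}

\subsection{Extension from nets}

A.~Naor \cite{Na} constructed a Lipschitz map from a net of a Banach space into another Banach space which has no uniformly continuous extension. Our construction gives such a map between spaces with $(p,q)$-estimates, and the map is even bi-Lipschitz.

\begin{cor}
There are a net $N$ in $X$ and a bi-Lipschitz embedding $\psi:N\to Y_2$ such that $\sup_{x\in N}\|F(x)-\psi(x)\|=\infty$ for every uniformly continuous $F:X\to Y_2$.
\end{cor}

\begin{proof}
Let $\psi$ be the restriction of $\Psi$ to a sufficiently separated net $N$ of $X\subset Y_1$. Suppose that $F-\psi$ is bounded on $N$. Since $F$ and $\Psi$ are coarse Lipschitz, $F-\Psi$ is bounded on $X$. Since $\Psi^{-1}$ is coarse Lipschitz, there is $R>0$ such that $\|F(x)-F(x')\|\ge1$ whenever $\|x-x'\|_X\ge R/2$. The map $x\mapsto F(Rx)$ on $B_X$ then contradicts \eqref{E:collapse}.
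\end{proof}

\subsection{Open problems}

By \eqref{E:c0} and Lemma \ref{L:rows}, our spaces contain $\ell_\infty^n$ uniformly in $n$. So the method says nothing about the following case of Problem \ref{P:JLS}.

\begin{prob}
Are net equivalent superreflexive spaces always uniformly homeomorphic?
\end{prob}

The ultrafilter $\cW$ separates only two uniform types.

\begin{prob}
Can the net equivalence class of a separable reflexive space contain infinitely many reflexive spaces, no two of which are uniformly homeomorphic?
\end{prob}

\end{document}
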